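# A short proof of the genericity of mode-locking for quasiperiodically forced circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang, Zhou and Jäger that mode-locking is open and dense among quasiperiodically forced circle homeomorphisms. The argument works at every fixed irrational frequency, so it also gives Zhang's strengthening of that theorem. The main point is that, whenever the fibred rotation number is not locally constant, a maximum of finitely many iterates of a straight line is an almost invariant curve.

## 1. Introduction

An orientation-preserving homeomorphism of $\mathbb T^1=\mathbb R/\mathbb Z$ is mode-locked if its rotation number survives all small perturbations. Such maps are dense for a simple reason. One first closes up an almost periodic orbit, and then compresses a neighbourhood of it, so that an iterate sends some interval into its own interior.

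We show that the same two moves work for *quasiperiodically forced (qpf) circle homeomorphisms*, with a curve in place of the orbit. For $\omega\in\mathbb T^1$, let $\mathcal F_\omega$ be the set of homeomorphisms of $\mathbb T^2$ that are homotopic to the identity and have the form
$$f(\theta,x)=(\theta+\omega,f_\theta(x)).$$
The union $\mathcal F=\bigcup_{\omega\in\mathbb T^1}\mathcal F_\omega$ carries the metric $d(f,g)=\max\{d_{C^0}(f,g),d_{C^0}(f^{-1},g^{-1})\}$.

The best known examples are the projective actions of quasiperiodic $\mathrm{SL}(2,\mathbb R)$-cocycles. For Schrödinger cocycles, mode-locking corresponds to gaps in the spectrum, and Avila, Bochi and Damanik [1] showed that all gaps are open for a generic continuous potential. For the nonlinear problem we use the definition of Wang, Zhou and Jäger [11].

**Definition 1.1.** A map $f\in\mathcal F$ is *mode-locked* if $f^p(\mathcal A)\subseteq\operatorname{int}(\mathcal A)$ for some closed topological annulus $\mathcal A\subseteq\mathbb T^2$ and some $p\ge1$.

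Let $F:\mathbb T^1\times\mathbb R\to\mathbb T^1\times\mathbb R$ be a lift of $f$, and write $F^n_\theta=F_{\theta+(n-1)\omega}\circ\dots\circ F_\theta$. For irrational $\omega$, Herman [7] proved that there is a number $\rho(F)$, the *fibred rotation number*, such that
$$\frac{F^n_\theta(x)-x}{n}\longrightarrow\rho(F)\quad\text{uniformly in }(\theta,x).\tag{1.1}$$
We put $\rho(f)=\rho(F)\bmod 1$, and write $F+t$ for the map with fibre maps $F_\theta+t$. Definition 1.1 is linked to the rotation number by a result of Bjerklöv and Jäger.

**Theorem 1.2** ([3]). *Let $\omega$ be irrational and let $F$ be a lift of $f\in\mathcal F_\omega$.*

*(a) If $f$ is not mode-locked, then $\rho(F-\varepsilon)<\rho(F+\varepsilon)$ for all $\varepsilon>0$.*

*(b) If $f$ is mode-locked, then $1,\omega,\rho(F)$ are rationally dependent, and $\rho$ is constant near $f$ in $\mathcal F_\omega$.*

Our purpose is to give a new proof of the following theorem.

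**Theorem 1.3.** *The mode-locked maps form an open and dense subset of $\mathcal F$. The same holds in $\mathcal F_\omega$ for every irrational $\omega$.*

The first assertion is the main result of [11], where it is Theorem 1.4. The proof there starts from Theorem 1.2(a) and passes to a rational frequency. It then puts the set of periodic points in piecewise linear general position and threads the boundary of an annulus through the resulting configuration.

The second assertion was obtained in [11] for a residual set of frequencies. Zhang [12] proved it for all irrational frequencies, and treated much more general bases, by assembling local perturbations along the stratified towers of [1]. Jian Wang and Zhang [10] extended that method to finer topologies.

Here all these constructions are replaced by the single formula (4.1). Starting from the same background as [11], namely (1.1) and Theorem 1.2, the whole proof takes about a page (Section 4). We also give a short direct proof of Theorem 1.2 (Section 5), so that nothing is assumed beyond (1.1) and textbook facts.

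The consequence for parameter families [11, Theorem 1.6] follows as well; compare [12, Corollary 1]. Let $\mathcal P_\omega$ be the space of continuous families $(f_\tau)_{\tau\in\mathbb T^1}$ in $\mathcal F_\omega$ satisfying the *twist condition*: each map $\tau\mapsto f_{\tau,\theta}(x)$ is an orientation-preserving circle homeomorphism. We give $\mathcal P_\omega$ and $\mathcal P=\bigcup_\omega\mathcal P_\omega$ the uniform topology.

**Corollary 1.4.** *For a residual set of families in $\mathcal P$, the function $\tau\mapsto\rho(f_\tau)$ is locally constant on an open and dense set, so its graph is a devil's staircase. The same holds in $\mathcal P_\omega$ for every irrational $\omega$.*

## 2. Notation and preliminaries

We write $\|\theta\|$ for the distance from $\theta\in\mathbb T^1$ to $0$, and use the maximum metric on $\mathbb T^2$. Where needed, $\omega$ is identified with a real representative. Inversion is continuous for uniform convergence of homeomorphisms of a compact metric space. Hence $d$ and $d_{C^0}$ define the same topology on $\mathcal F$, and we measure perturbations with $d_{C^0}$.

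The fibre maps of a lift $F$ are increasing homeomorphisms of $\mathbb R$ that commute with integer translations. We let $F$ act on continuous functions $u:\mathbb T^1\to\mathbb R$ by moving their graphs:
$$(Fu)(\theta+\omega)=F_\theta(u(\theta)).$$
This action respects composition, preserves the pointwise order and commutes with finite maxima. Note that $(F+t)u=Fu+t$.

Let $\mathbf 0$ be the zero function. For irrational $\omega$, the uniformity in (1.1) gives $\rho(F^{-1})=-\rho(F)$, and also
$$\rho(F)<0\quad\Longrightarrow\quad F^n\mathbf 0\le\mathbf 0\ \text{ for all large }n.\tag{2.1}$$

An *invariant curve* of $f\in\mathcal F_\omega$ is a continuous map $\gamma:\mathbb T^1\to\mathbb T^1$, of any degree, with $f_\theta(\gamma(\theta))=\gamma(\theta+\omega)$ for all $\theta$.

## 3. Strategy of the proof

The content of Theorem 1.3 is density at an irrational frequency. If $f$ is not already mode-locked, then the interval $\big(\rho(F-\varepsilon),\rho(F+\varepsilon)\big)$ is non-empty. We proceed in three steps.

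**Step 1.** Suppose that the interval contains $0$. Then a horizontal line drifts downwards under both $F-\varepsilon$ and $(F+\varepsilon)^{-1}$. The upper envelope of these two sequences of curves is a finite maximum, and therefore continuous. It is invariant under $F$ up to an error $\varepsilon$.

**Step 2.** In general the interval contains a number $k\omega+l$ with $k,l\in\mathbb Z$, and a shear of the torus reduces this case to Step 1. Rotating each fibre by at most $\varepsilon$ then makes the curve exactly invariant.

**Step 3.** We compress the fibres towards the invariant curve.

The annulus obtained in this way surrounds a graph. The other homotopy types, which have to be handled in [11], only enter when $f$ is mode-locked from the start.

Several of these ideas have precedents. Almost invariant sections and rotation numbers in $\mathbb Z\omega+\mathbb Z$ are used to open gaps in [1]. Taking a supremum over iterates is the usual way to construct sub-actions in ergodic optimisation, and Step 1 is a nonlinear relative of Bousch's two-sided Mañé lemma for additive cocycles [4]. Envelopes of finitely many iterates of an arc are used for commuting homeomorphisms in [2]. Our contribution is the two-sided envelope (4.1) for nonlinear fibre maps, and the observation that it suffices for Theorem 1.3.

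## 4. Proof of Theorem 1.3

In the three propositions below, which correspond to the three steps, $\omega$ is irrational and $F$ is a lift of $f\in\mathcal F_\omega$.

**Proposition 4.1.** *If $\varepsilon>0$ and $\rho(F-\varepsilon)<0<\rho(F+\varepsilon)$, then there is a continuous $u:\mathbb T^1\to\mathbb R$ with $|Fu-u|\le\varepsilon$.*

*Proof.* Let $S=F-\varepsilon$ and $T=(F+\varepsilon)^{-1}$. Since $Sv\le T^{-1}v$ for every function $v$, we have
$$STv\le v\qquad\text{and}\qquad TSv\le v .$$
Both $S$ and $T$ have negative rotation number. By (2.1), there is $N\ge1$ with $S^N\mathbf 0\le\mathbf 0$ and $T^N\mathbf 0\le\mathbf 0$. Define the continuous function
$$u=\max_{0\le n<N}\ \max\{S^n\mathbf 0,\ T^n\mathbf 0\}.\tag{4.1}$$

The map $S$ sends every term of this maximum below $u$. Indeed, $S(S^n\mathbf 0)$ is either another term or equals $S^N\mathbf 0\le\mathbf 0\le u$, and for $n\geq 1$ we have $S(T^n\mathbf 0)\le T^{n-1}\mathbf 0\le u$. Hence $Su\le u$, and by symmetry $Tu\le u$. Thus $Su\le u\le T^{-1}u$, which says that $Fu-\varepsilon\le u\le Fu+\varepsilon$. ∎

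**Proposition 4.2.** *If $\varepsilon>0$ and $\rho(F-\varepsilon)<\rho(F+\varepsilon)$, then some $g\in\mathcal F_\omega$ with $d_{C^0}(f,g)\le\varepsilon$ has an invariant curve.*

*Proof.* As $\omega$ is irrational, there are $k,l\in\mathbb Z$ such that $\alpha=k\omega+l$ lies strictly between the two rotation numbers. The expression
$$G_\theta(x)=F_\theta(x+k\theta)-k\theta-\alpha$$
is $1$-periodic in $\theta\in\mathbb R$, so it defines a lift $G$ of a map in $\mathcal F_\omega$. By induction,
$$(G+t)^n_\theta(x)=(F+t)^n_\theta(x+k\theta)-k\theta-n\alpha .$$
Hence $\rho(G+t)=\rho(F+t)-\alpha$, and Proposition 4.1 applies to $G$. It gives a continuous $u$ for which $e(\theta)=u(\theta+\omega)-G_\theta(u(\theta))$ satisfies $|e|\le\varepsilon$. By the definition of $G$,
$$F_\theta\big(u(\theta)+k\theta\big)+e(\theta)=u(\theta+\omega)+k(\theta+\omega)+l .$$
So $\gamma(\theta)=u(\theta)+k\theta \bmod 1$ is an invariant curve of $g(\theta,x)=(\theta+\omega,f_\theta(x)+e(\theta))$. ∎

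**Proposition 4.3.** *If $g\in\mathcal F_\omega$ has an invariant curve $\gamma$ and $0<\varepsilon<1/4$, then some $\tilde g\in\mathcal F_\omega$ with $d_{C^0}(g,\tilde g)\le2\varepsilon$ is mode-locked.*

*Proof.* For $0<r<1/2$, the set $\mathcal A_r=\{(\theta,x):\|x-\gamma(\theta)\|\le r\}$ is a closed annulus. By the invariance of $\gamma$ and uniform continuity, $g(\mathcal A_\delta)\subseteq\mathcal A_\varepsilon$ for some $\delta\in(0,\varepsilon)$.

Let $c$ be a circle homeomorphism that fixes $0$, is the identity outside $(-2\varepsilon,2\varepsilon)$ and maps $[-\varepsilon,\varepsilon]$ into $(-\delta,\delta)$. Then
$$h(\theta,x)=\big(\theta,\ \gamma(\theta)+c(x-\gamma(\theta))\big)$$
is a homeomorphism that moves points by at most $2\varepsilon<1/2$, so it is homotopic to the identity. It maps $\mathcal A_\varepsilon$ into $\operatorname{int}(\mathcal A_\delta)$. Therefore $\tilde g=h\circ g$ belongs to $\mathcal F_\omega$ and maps $\mathcal A_\delta$ into its interior. ∎

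**Proof of Theorem 1.3.** The condition in Definition 1.1 is open because $\mathcal A$ is compact.

Let $\omega$ be irrational, $f\in\mathcal F_\omega$ and $0<\varepsilon<1/4$. If $f$ is not mode-locked, then Theorem 1.2(a) and Propositions 4.2 and 4.3 give a mode-locked $\tilde g\in\mathcal F_\omega$ with $d_{C^0}(f,\tilde g)\le3\varepsilon$. This proves density in $\mathcal F_\omega$.

Density in $\mathcal F$ follows, since any frequency can be replaced by a nearby irrational one without changing the fibre maps. ∎

## 5. Proof of Theorem 1.2 and Corollary 1.4

The proof of Theorem 1.2(a) in [3] relies on the classification of qpf circle homeomorphisms. We use instead Conley's alternative between trapping regions and chain recurrence [5], and concatenate pseudo-orbits in the manner of Franks [6]. Lemma 5.1 is a standard type of argument in surface dynamics (see [8] for related results), and Lemma 5.2 adapts the Baire argument for pinched sets [9]. The comparison of nearby fibres and the final count of visits both appear in [3, Section 3].

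Until the proof of the corollary, $\omega$ is irrational and $F$ is a lift of $f\in\mathcal F_\omega$. We write $f+t$ for the torus map with lift $F+t$, and $X_\theta=\{x:(\theta,x)\in X\}$ for $X\subseteq\mathbb T^2$.

**Lemma 5.1.** *If $U$ is open, $\emptyset\ne U\ne\mathbb T^2$ and $f^n(\overline U)\subseteq U$ for some $n\ge1$, then $f$ is mode-locked.*

*Proof.* Take a smooth function equal to $0$ on $f^n(\overline U)$ and to $1$ outside $U$. Its sublevel set at a regular value in $(0,1)$ is a non-empty compact subsurface $M\subseteq U$ with $f^n(M)\subseteq\operatorname{int}(M)$. As $M$ has finitely many components, one of them, $P$, is mapped into its own interior by a positive iterate of $f$.

The inverse of this iterate maps $M'=\mathbb T^2\setminus\operatorname{int}(P)$ into its interior. In the same way, some component $Q$ of $M'$ satisfies $f^{-p}(Q)\subseteq\operatorname{int}(Q)$ for some $p\ge1$. Then $\mathcal A=\mathbb T^2\setminus\operatorname{int}(Q)$ satisfies $f^p(\mathcal A)\subseteq\operatorname{int}(\mathcal A)$. It is connected, because it is the union of $P$ and the other components of $M'$, each of which meets $P$.

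Thus $\mathcal A$ and $Q$ are compact connected orientable surfaces with a common non-empty boundary. Since $f$ has no periodic points, Brouwer's fixed point theorem shows that neither is a disc. So both have Euler characteristic at most $0$. As $\chi(\mathcal A)+\chi(Q)=\chi(\mathbb T^2)=0$, we get $\chi(\mathcal A)=0$, and $\mathcal A$ is an annulus. ∎

**Lemma 5.2.** *Let $\varepsilon>0$, and let $U$ be an open set with $(f+t)(U)\subseteq U$ for all $|t|\le\varepsilon$. Then $f^n(\overline U)\subseteq U$ for some $n\ge1$.*

*Proof.* Let $K=\overline U$, and let $(I_j)$ be a countable base of open arcs of $\mathbb T^1$. The sets $O_j=\{\theta:U_\theta\cap I_j\neq\emptyset\}$ are open, so by Baire's theorem some $\theta_0$ lies on none of their boundaries. If $K_{\theta_0}$ meets $I_j$, then $\theta_0\in\overline{O_j}$ and hence $\theta_0\in O_j$. So $U_{\theta_0}$ is dense in $K_{\theta_0}$.

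Every point of $f_{\theta_0}(K_{\theta_0})$ is therefore at distance less than $\varepsilon$ from $f_{\theta_0}(U_{\theta_0})$, and so lies in $U_{\theta_0+\omega}$. In other words, the compact set $K\setminus f^{-1}(U)$ misses the fibre over $\theta_0$. It then misses all fibres over some open interval around $\theta_0$.

Choose $n$ such that every orbit of the base rotation visits this interval at one of the times $0,\dots,n-1$. Since $K$ and $U$ are both forward invariant, $f^n(K)\subseteq U$. ∎

**Proof of Theorem 1.2(a).** Suppose that $f$ is not mode-locked. Fix $\varepsilon>0$ and let $G=F-3\varepsilon$ and $H=F+3\varepsilon$. It suffices to show that $\rho(G)<\rho(H)$. We attach approximate loops to points spaced around one fibre, and run through them in ascending order with $H$ and in descending order with $G$.

By uniform continuity, there is $\delta=1/m\le\varepsilon$, with $m\in\mathbb N$, such that $|F_\theta(x)-F_{\theta'}(x')|\le\varepsilon$ whenever $\|\theta-\theta'\|\le2\delta$ and $|x-x'|\le\delta$. For such pairs of points and all $n\ge1$,
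$$G^n_\theta(x)\le(F-\varepsilon)^n_{\theta'}(x')-\delta,\qquad H^n_\theta(x)\ge(F+\varepsilon)^n_{\theta'}(x')+\delta.\tag{5.1}$$
Indeed, $y\ge y'-\delta$ implies $H_\theta(y)\ge F_\theta(y'-\delta)+3\varepsilon\ge F_{\theta'}(y')+\varepsilon+\delta$. This can be iterated because the base map is an isometry. The estimate for $G$ is symmetric.

For $i=0,\dots,m-1$, let $V_i\subseteq\mathbb T^2$ be the open ball of radius $\delta^2$ around $(0,i\delta)$. Consider the union of the images of $V_i$ under all maps
$$(f+t_n)\circ\dots\circ(f+t_1),\qquad n\ge1,\quad |t_1|,\dots,|t_n|\le\varepsilon .$$
This non-empty open set satisfies the hypothesis of Lemma 5.2, so by Lemma 5.1 it is the whole torus. In particular it contains $(0,i\delta)$. Lifting and using monotonicity, we find integers $n_i\ge1$ and $l_i$, and a point $(\theta',x')$ with $\|\theta'\|<\delta^2$ and $|x'-i\delta|<\delta^2$, such that
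$$\theta'+n_i\omega=0,\qquad (F-\varepsilon)^{n_i}_{\theta'}(x')\le i\delta+l_i\le(F+\varepsilon)^{n_i}_{\theta'}(x').$$
Thus $\|n_i\omega\|<\delta^2$, and (5.1) gives
$$G^{n_i}_\theta(i\delta)\le(i-1)\delta+l_i,\qquad H^{n_i}_\theta(i\delta)\ge(i+1)\delta+l_i\qquad\text{if }\|\theta\|\le\delta.\tag{5.2}$$
By periodicity, (5.2) also holds for $i=m$, with $n_m=n_0$ and $l_m=l_0$.

Let $N=\sum_{i<m}n_i$ and $L=\sum_{i<m}l_i$. Since $\sum_{i<m}\|n_i\omega\|<m\delta^2=\delta$, there is an open interval $J\ni0$ on which $\|\theta\|+\sum_{i<m}\|n_i\omega\|\le\delta$. For $\theta\in J$, we may therefore apply the first inequality in (5.2) successively for $i=m,\dots,1$, and the second for $i=0,\dots,m-1$. This yields $G^N_\theta(1)\le L$ and $H^N_\theta(0)\ge L+1$. By monotonicity for $x\in[0,1]$, and then by periodicity for all $x$,
$$H^N_\theta(x)\ge G^N_\theta(x)+1\qquad(\theta\in J,\ x\in\mathbb R).\tag{5.3}$$

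Shrink $J$ so that the times $n$ with $n\omega\in J$ are at least $N$ apart. If $H^n_0(0)\ge G^n_0(0)+j$ for an integer $j$, then the same holds at all later times, because $H\ge G$. If in addition $n\omega\in J$, then by (5.3) it holds at time $n+N$ with $j+1$ in place of $j$. The visits to $J$ have frequency $|J|$, so $\rho(H)\ge\rho(G)+|J|$. ∎

**Proof of Theorem 1.2(b).** Suppose that $f^p(\mathcal A)\subseteq\operatorname{int}(\mathcal A)$. Let $\hat{\mathcal A}$ be a component of the preimage of $\mathcal A$ in $\mathbb R^2$, and let $\hat F(\theta,x)=(\theta+\omega,F_\theta(x))$ on $\mathbb R^2$. The stabiliser of $\hat{\mathcal A}$ in $\mathbb Z^2$ is the image of $\pi_1(\mathcal A)$, so it is cyclic, and it acts on $\hat{\mathcal A}$ with compact quotient. Hence some non-zero integer linear form $\ell(\theta,x)=r\theta+sx$ is bounded on $\hat{\mathcal A}$.

By connectedness, $\hat F^p(\hat{\mathcal A})\subseteq\operatorname{int}(\hat{\mathcal A})+v$ for some $v\in\mathbb Z^2$. Then $\hat F^{np}(\hat{\mathcal A})\subseteq\hat{\mathcal A}+nv$ for all $n\geq1$. Applying $\ell$, dividing by $n$ and passing to the limit gives
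$$p\,(r\omega+s\rho(F))=\ell(v)\in\mathbb Z .$$
As $\omega$ is irrational, $s\ne0$, so this relation determines $\rho(F)$. Since $\mathcal A$ is compact, the inclusion persists with the same $v$ under small perturbations in $\mathcal F_\omega$, and so does the relation. ∎

**Proof of Corollary 1.4.** We work either in $\mathcal P$, or in $\mathcal P_\omega$ with $\omega$ irrational. For fixed $\sigma\in\mathbb T^1$, the families for which $f_\sigma$ is mode-locked form an open set. To see that it is dense, take any family $(f_\tau)$ and use Theorem 1.3 to choose a mode-locked $g$ near $f_\sigma$, in $\mathcal F$ or $\mathcal F_\omega$ respectively. The family
$$g_\tau=g\circ f_\sigma^{-1}\circ f_\tau$$
satisfies the twist condition. Moreover, $g_\sigma=g$ and $d_{C^0}(g_\tau,f_\tau)=d_{C^0}(g,f_\sigma)$ for all $\tau$.

Now intersect these open and dense sets over all rational $\sigma$. In $\mathcal P$, also remove the countably many closed nowhere dense sets $\mathcal P_\omega$ with $\omega$ rational. For each family in the resulting residual set, the mode-locked parameters are open and dense. By Theorem 1.2(b), the rotation number is locally constant at these parameters. ∎
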